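# Snaith's model of periodic complex bordism is $\mathbb E_4$-equivalent to $MUP$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn and Yuan proved that $\Sigma^\infty_+BU[\beta^{-1}]$ and the Thom spectrum $MUP$ are equivalent as $\mathbb E_2$-rings but not as $\mathbb E_5$-rings. They asked whether the two are equivalent as $\mathbb E_4$-rings. We prove that they are, and that this is sharp at every prime. We also answer a second question of theirs: there is no $\mathbb E_\infty$-ring map $MU\to\Sigma^\infty_+BU[\beta^{-1}]$.

## 1. Introduction

Let $MUP$ be the $\mathbb E_\infty$ Thom spectrum of $J:\mathbb Z\times BU\to \mathrm{Pic}(\mathbb S)$, with its canonical unit $u\in\pi_2MUP$. Write $\mathbb S[K]=\Sigma^\infty_+K$, and let
$$\mathrm{Sn}=\mathbb S[BU][\beta^{-1}]$$
be the $\mathbb E_\infty$-ring obtained by inverting the Bott class.

### Previously known results

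Snaith [Sna] proved that $\mathrm{Sn}\simeq MUP$ as homotopy commutative rings. Hahn and Yuan [HY] proved that the two are equivalent as $\mathbb E_2$-rings and, by a computation at the prime $2$, inequivalent as $\mathbb E_5$-rings. They asked whether there is an $\mathbb E_4$-equivalence, and whether there is an $\mathbb E_\infty$-map $MU\to \mathrm{Sn}$.

Carmeli and Luecke [CL] constructed $\mathbb E_\infty$-maps from both rings to $MU^{tS^1}$. Quinn and Zhu [QZ] showed that every even periodic $\mathbb E_\infty$-ring receives an $\mathbb E_6$-map from $MUP$. They also lifted the $\mathbb E_2$-equivalence to a $C_2$-equivariant $\mathbb E_\rho$-equivalence, where $\rho$ is the real regular representation. To my knowledge, the bounds $\mathbb E_2$ and $\mathbb E_5$ of [HY] have not been improved.

### New results

**Theorem A.** *There is an equivalence of $\mathbb E_4$-rings $\mathrm{Sn}\simeq MUP$ carrying $\beta$ to $u$.*

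**Theorem B.** *For every prime $p$, the $\mathbb E_5$-$\mathbb F_p$-algebras $\mathbb F_p\otimes \mathrm{Sn}$ and $\mathbb F_p\otimes MUP$ are inequivalent.*

Thus $\mathrm{Sn}$ and $MUP$ are $\mathbb E_n$-equivalent if and only if $n\le4$. This holds integrally, and also after localizing or completing at any prime.

**Theorem C.**

1. *An $\mathbb E_n$-ring map $\mathrm{Sn}\to MUP_{(p)}$ exists if and only if $n\le 2p$.*
2. *An $\mathbb E_n$-ring map $MUP\to \mathrm{Sn}$ exists if and only if $n\le 6$.*
3. *There is no $\mathbb E_9$-ring map $MU\to \mathrm{Sn}$, and hence no $\mathbb E_\infty$-ring map.*

The existence half of (2) is due to [QZ]. I do not decide whether there is an $\mathbb E_7$- or $\mathbb E_8$-map $MU\to\mathrm{Sn}$.

**Corollary D.** *There is an equivalence of $\mathbb E_{2\rho}$-algebras $MUP_{\mathbb R}\simeq\Sigma^\infty_+BU_{\mathbb R}[\beta_{\mathbb R}^{-1}]$.*

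*Proof.* Quinn and Zhu [QZ] show that both sides are strongly even, so equivalences between them are detected on underlying spectra. They also show that, for a strongly even periodic $\mathbb E_\infty^{C_2}$-ring $E$, every $\mathbb E_4$-map from $MUP$ to the underlying ring of $E$ lifts to an $\mathbb E_{2\rho}$-map $MUP_{\mathbb R}\to E$. Apply this to Theorem A. ∎

### Method and standard inputs

Both rings are built from even $\mathbb E_4$-cells and have even homotopy groups. Obstruction theory of the kind used in [CM, HRW] therefore gives $\mathbb E_4$-maps in both directions. The difficulty is to make them equivalences. We show that both cell structures contain infinitely many cells that behave like free generators. A back-and-forth argument in the style of Cantor and Fraïssé then gives an equivalence. Its inductive step is a form of Schanuel's trick.

Besides textbook homotopy theory, we use the following results. Here $\ell$ is the connective Adams summand at the prime in question.

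* **(I1)** $\pi_*\mathrm{Sn}$ is concentrated in even degrees [Sna].
* **(I2)** The integral homology of $BSU$ and of $BU\langle6\rangle$ is free, of finite type, and concentrated in even degrees [Si, AHS]. The same holds for the $p$-local homology of $\Omega^\infty\Sigma^{2p+2}\ell$ [Wi].
* **(I3)** Let $f:K\to\mathrm{Pic}(\mathbb S)$ be an $\mathbb E_n$-map. Then $\mathbb E_n$-ring maps from its Thom spectrum to $R$ are the same as $\mathbb E_n$-lifts of $f$ to the space $\mathrm{Pic}(\mathbb S)_{/R}$ of invertible spectra with a map to $R$ [ACB, Theorem 3.5].
* **(I4)** For $n\geq 2$, the $\mathbb E_n$-ring maps out of a localization $C[c^{-1}]$ form the union of those components of the space of maps out of $C$ on which $c$ becomes a unit [MNN, Appendix A].
* **(I5)** The map $H_i(\mathrm{Conf}_p(\mathbb R^n)/\Sigma_p;\mathbb F_p)\to H_i(B\Sigma_p;\mathbb F_p)$ is onto for $i\le(n-1)(p-1)$ [CLM, III, §5]. For $p=2$ it is induced by $\mathbb{RP}^{n-1}\subset\mathbb{RP}^\infty$.

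## 2. A back-and-forth lemma

Fix a small category $\mathcal E$ and a functor $\mathbb A:\mathcal E\to\mathrm{Ab}$. A map $H'\to H$ of functors $\mathcal E\to\mathrm{Set}$ is a *torsor* if $\mathbb A$ acts naturally and freely on $H'$ with quotient $H$. A torsor with a natural section is isomorphic to $H\times\mathbb A\to H$.

Call a map *elementary* if it is a finite composite of torsors and isomorphisms. Say that it *has a trivial factor* if it is such a composite in which some torsor has a natural section. Elementary maps are objectwise surjective, and they are stable under composition and base change.

**Lemma 2.1.** *Let $F=\mathcal E(R_0,-)$ and $G=\mathcal E(R_1,-)$ be the limits of towers $(F_k)$ and $(G_k)$, each beginning with the one-point functor. Assume:*

* *(a) All transition maps are elementary.*
* *(b) For every $k$, some $F_{k'}\to F_k$ and some $G_{k'}\to G_k$ have a trivial factor.*
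* *(c) Every map $F\to G_l$ factors through some $F_k$, and every map $G\to F_k$ factors through some $G_l$.*

*Then $R_0\cong R_1$.*

*Proof.* We claim that for every elementary $f:G_l\to F_k$ there are $k'>k$ and an elementary $g:F_{k'}\to G_l$ such that $fg$ is the transition map.

Write $f$ as a composite of torsors $G_l\cong H_r\to\dots\to H_0=F_k$. We inductively construct elementary maps $g_i:F_{m_i}\to H_i$ over $F_k$. Start with the transition map $g_0:F_{k+1}\to F_k$.

Suppose $g_i:F_m\to H_i$ is given. Since $G_l\to H_i$ is surjective, Yoneda's lemma lifts the composite $F\to F_m\to H_i$ to $G_l$. By (c), after increasing $m$, this lift factors through $F_m$. The projection $F\to F_m$ is surjective by (a), so the factorization lifts $g_i$. In particular, $g_i$ lifts to $H_{i+1}$.

By (b), some transition map factors as
$$F_{m'}\to W\times\mathbb A\to W\to F_m$$
with the outer maps elementary. The torsor $W\times_{H_i}H_{i+1}\to W$ has a section, so it is isomorphic over $W$ to $W\times\mathbb A$. Define $g_{i+1}$ to be the composite
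$$F_{m'}\to W\times\mathbb A\cong W\times_{H_i}H_{i+1}\to H_{i+1}.$$
The last arrow is a base change of the elementary map $W\to H_i$. Thus $g_{i+1}$ is elementary, and it lies over $F_k$. This proves the claim.

The claim also holds with $F$ and $G$ interchanged. Start with the identity of the one-point functor and apply the two claims alternately. We obtain
$$F_{k_0}\leftarrow G_{l_0}\leftarrow F_{k_1}\leftarrow G_{l_1}\leftarrow\cdots,$$
where both index sequences strictly increase and each composite of two consecutive arrows is a transition map. Hence $F\cong G$, and $R_0\cong R_1$ by Yoneda's lemma. ∎

We apply the lemma to the category $\mathcal E$ with the two objects $(\mathrm{Sn},\beta)$ and $(MUP,u)$. Its morphisms are the homotopy classes of $\mathbb E_4$-ring maps preserving the given class. We write $(R,v)$ for either object and put $\mathbb A(R,v)=\pi_0R$. By (I1), $R$ has even homotopy groups. Powers of $v$ identify each $\pi_{2m}R$ naturally with $\mathbb A(R,v)$.

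## 3. The two towers

### Attaching cells

Let $C$ be an $\mathbb E_4$-ring and let $\gamma_i\in\pi_{m_i}C$. Write $C/\!/(\gamma_1,\dots,\gamma_r)$ for the pushout of $\mathbb E_4$-rings
$$\mathbb S\leftarrow \mathrm{Free}_{\mathbb E_4}\Big(\bigoplus S^{m_i}\Big)\to C,$$
where the left map sends the generators to zero.

Extending a map $C\to R$ over this pushout amounts to giving a nullhomotopy of the left $C$-module map $\bigoplus\Sigma^{m_i}C\to C\to R$. So the pushout, as a ring under $C$, depends only on the module $\bigoplus\Sigma^{m_i}C$ with its map to $C$. In particular, it is unchanged if we

* multiply a $\gamma_i$ by a homogeneous unit of $\pi_*C$, or
* apply an invertible matrix over $\pi_0C$ to a list of $\gamma_i$ of the same degree.

### Thom spectra

Let $Z$ be a pointed $3$-connected space over $B^4\mathrm{Pic}(\mathbb S)$, and let $M(Z)$ be the $\mathbb E_4$ Thom spectrum of $\Omega^4Z\to\mathrm{Pic}(\mathbb S)$. For an $\mathbb E_4$-ring $R$, let $\mathcal P_R$ be the union of the invertible components of $\mathrm{Pic}(\mathbb S)_{/R}$. Since $\Omega^4Z$ is grouplike, (I3) identifies $\mathrm{Map}_{\mathbb E_4}(M(Z),R)$ with the space of pointed lifts of $Z$ to $B^4\mathcal P_R$. This has two consequences.

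First, let $U=M(S^4)$, where $S^4\to B^4\mathrm{Pic}(\mathbb S)$ classifies the invertible spectrum $S^2$. Then $\mathrm{Map}_{\mathbb E_4}(U,R)$ is the union of the components of $\Omega^{\infty+2}R$ that correspond to units. This functor of $R$ preserves filtered colimits, so $U$ is a compact $\mathbb E_4$-ring.

Second, $M$ preserves pushouts and sequential colimits. For a cell of dimension $2n+4$ with $n\geq1$, the map $M(S^{2n+3})\to M(D^{2n+4})$ is the augmentation
$$\mathbb S[\Omega^4\Sigma^4S^{2n-1}]\simeq\mathrm{Free}_{\mathbb E_4}(S^{2n-1})\to\mathbb S.$$
So attaching such a cell to $Z$ replaces $M(Z)$ by $M(Z)/\!/\alpha$ for a class $\alpha$ of degree $2n-1$.

Now put
$$X=B^4BU=BU\langle6\rangle,\qquad Y=B^4(\mathbb Z\times BU)=BSU.$$
Map $X$ to $B^4\mathrm{Pic}(\mathbb S)$ by the constant map, and map $Y$ by $B^4J$. Then $M(X)=\mathbb S[BU]$ and $M(Y)=MUP$.

By (I2), we can choose finite type CW structures on $X$ and $Y$ with one cell for each homology generator. All cells have even dimension. Let $X_n$ and $Y_n$ be the $(2n+4)$-skeleta, so that $X_1=S^6$ and $Y_0=S^4$. The ring $M(X_1)$ is free on $\beta$. Define
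$$A_n=U\sqcup_{\mathrm{Free}_{\mathbb E_4}(S^2)}M(X_n)\quad(n\ge1),\qquad B_n=M(Y_n)\quad(n\ge0).$$
Both sequences begin with $U$, and each step attaches finitely many cells along odd-degree classes. Their colimits are $\mathrm{Sn}$, by (I4), and $MUP$.

For a ring $C$ under $U$, let $h_C(R,v)$ be the set of homotopy classes of $\mathbb E_4$-maps $C\to R$ that send the universal unit to $v$. Put
$$F_n=h_{A_n},\qquad G_n=h_{B_n}.$$
Both towers begin with $h_U$, which is the one-point functor.

**Lemma 3.1.** *Let $C$ be obtained from $U$ by attaching finitely many cells along odd-degree classes, and let $\gamma_1,\dots,\gamma_r\in\pi_*C$ have odd degrees. Then $\mathbb A^r$ acts naturally and freely on $h_{C/\!/\gamma}$, by changing the nullhomotopies of the $\gamma_i$, and the quotient is $h_C$.*

*The towers $(F_n)$ and $(G_n)$ have limits $h_{\mathrm{Sn}}$ and $h_{MUP}$, and they satisfy (a) and (c).*

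*Proof.* There is a fibre sequence
$$\mathrm{Map}_{\mathbb E_4}(C/\!/\gamma,R)\to\mathrm{Map}_{\mathbb E_4}(C,R)\to\prod_i\Omega^{\infty+m_i}R.$$
The base is connected, and has $\pi_1=\mathbb A(R,v)^r$ and $\pi_2=0$. Every component of $\mathrm{Map}_{\mathbb E_4}(U,R)$ is simply connected, because $\pi_3R=0$. By induction, the same holds for $\mathrm{Map}_{\mathbb E_4}(C,R)$. The long exact sequence now gives the first assertion. Dividing by one factor of $\mathbb A^r$ at a time gives (a). The Milnor sequence identifies the limits, since all the fundamental groups vanish.

By Yoneda's lemma, a map $h_{\mathrm{Sn}}\to G_l$ comes from a ring map $B_l\to\mathrm{Sn}$ with $u\mapsto\beta$. Since $B_l$ is compact, this factors through some $A_k$. After increasing $k$, the factorization also sends $u$ to $\beta$. It induces the required map $F_k\to G_l$. The other half of (c) is proved in the same way. ∎

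### The attaching classes

It remains to prove (b). For this we describe the attaching classes in terms of homology.

Let $Z$ be $X$ or $Y$. Let $K_n$ be the identity component of $\Omega^4Z_n$, and let $N_n$ be its Thom spectrum. This is a connective $\mathbb E_4$-ring with a map to $M(Z_n)$. The map $K_n\to BU$ is $(2n+1)$-connected.

Let $n\ge2$. The characteristic maps of the $(2n+4)$-cells $e_i$ of $Z$ have adjoints
$$(D^{2n},S^{2n-1})\to(K_n,K_{n-1}).$$
Trivializing the spherical fibration over each disc gives classes $\chi_i\in\pi_{2n}(N_n/N_{n-1})$. By construction, their boundaries in $\pi_{2n-1}N_{n-1}$ map to the attaching classes of $M(Z_n)$.

The space $K_{n-1}$ is simply connected, and the pair $(K_n,K_{n-1})$ is $(2n-1)$-connected. The Hurewicz and Thom isomorphisms therefore give
$$\pi_{2n}(N_n/N_{n-1})\cong H_{2n}(K_n,K_{n-1})\xrightarrow[\cong]{\ \sigma\ }H_{2n+4}(Z_n,Z_{n-1})=H_{2n+4}(Z),\qquad\chi_i\mapsto e_i.\tag{1}$$
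Here $\sigma$ is the fourfold homology suspension.

Pull back the Chern classes and the Chern character along the connective cover $Z\to BU$. Modulo decomposables, $c_{n+2}=\pm(n+1)!\,\mathrm{ch}_{n+2}$. Decomposables vanish on a suspension, and the Chern character is compatible with Bott periodicity. So for $\xi\in H_{2n}(BU)$,
$$\langle c_{n+2},\sigma\xi\rangle=\pm(n+1)!\,\langle \mathrm{ch}_{n+2},\sigma\xi\rangle=\pm(n+1)!\,\langle \mathrm{ch}_n,\xi\rangle.\tag{2}$$

## 4. Trivial factors in the Snaith tower

In this section $Z=X$, so $N_n=\mathbb S[K_n]$.

**Proposition 4.1.** *Let $q>3$ be a prime with $q\equiv3\pmod4$, and put $n=q-1$. Then $F_n\to F_{n-1}$ has a trivial factor.*

*Proof.* Let $\epsilon\in H_{2n+4}(X)$ be the suspension of the homology class of $\mathbb{CP}^n\subset BU(1)\to BU$.

*Step 1: $\epsilon$ is indivisible.* We have $\langle \mathrm{ch}_{n+2},\epsilon\rangle=\pm1/n!$, so (2) gives $\langle c_{n+2},\epsilon\rangle=\pm q$. It therefore suffices to show that $q$ does not divide $\epsilon$.

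The Adams splitting $ku_{(q)}\simeq\bigoplus_{i=0}^{q-2}\Sigma^{2i}\ell$ gives a map
$$\Sigma^6ku\to\Sigma^{2q+2}\ell\to\Sigma^{2q+2}H\mathbb Z_{(q)}$$
which is a $q$-local isomorphism on $\pi_{2q+2}$. Since $X=\Omega^\infty\Sigma^6ku$ and $2q+2=2n+4$, this defines a class $c\in H^{2n+4}(X;\mathbb Z_{(q)})$. A stable rational cohomology class is determined by its effect on homotopy groups. So $c$ is rationally a $\mathbb Z_{(q)}^\times$-multiple of $\mathrm{ch}_{n+2}$. As $n!=(q-1)!$ is prime to $q$, the number $\langle c,\epsilon\rangle$ is a $q$-local unit.

*Step 2: a natural coordinate.* Make $\Sigma^4\mathbb{CP}^\infty\to X$ cellular. Its adjoint restricts to a map
$$(\mathbb{CP}^n,\mathbb{CP}^{n-1})\to(K_n,K_{n-1}).$$
Each $g\in F_n(R,v)$ thus determines a class
$$y_g:\Sigma^\infty\mathbb{CP}^n\to N_n\to A_n\xrightarrow{g}R$$
which restricts to $v$ on $\mathbb{CP}^1$. Hence $R^0(\mathbb{CP}^n)=\pi_0R[y_g]/(y_g^{n+1})$.

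By Lemma 3.1, the group $\mathrm{Hom}(H_{2n+4}X,\mathbb A)$ acts freely on $F_n$ with quotient $F_{n-1}$. An element $a$ changes the nullhomotopy on the cell $e_i$ by $a(e_i)v^n$. So $a\cdot g$ and $g$ agree on $N_{n-1}$, and their difference $N_n/N_{n-1}\to R$ sends $\chi_i$ to $a(e_i)v^n$. Under (1), the top cell of $\mathbb{CP}^n$ corresponds to $\epsilon$. Therefore
$$y_{a\cdot g}=y_g+a(\epsilon)\,y_g^n.\tag{3}$$

*Step 3: an equivariant function.* Let $\mu$ be a cellular approximation to the tensor product map, from the $2n$-skeleton of $\mathbb{CP}^n\times\mathbb{CP}^n$ to $\mathbb{CP}^n$. Let $y_1,y_2$ be the pullbacks of $y_g$ along the two projections. The $R^0$-cohomology of this skeleton is $\pi_0R[y_1,y_2]/(y_1,y_2)^{n+1}$. We can therefore write uniquely
$$\mu^*y_g=y_1+y_2+\sum_{i,j\ge1,\ i+j\le n}f_{ij}(g)\,y_1^iy_2^j.$$
Each $f_{ij}$ is a natural map $F_n\to\mathbb A$.

The change of coordinate (3) adds $a(\epsilon)\big((y_1+y_2)^n-y_1^n-y_2^n\big)$ to this truncated formal group law. Hence
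$$f_{i,n-i}(a\cdot g)=f_{i,n-i}(g)+\binom ni a(\epsilon)\qquad(0<i<n).$$
The integer $n$ is twice an odd number greater than $1$, so it is not a prime power. These binomial coefficients thus have greatest common divisor $1$. Some integral linear combination $\lambda$ of the $f_{i,n-i}$ therefore satisfies
$$\lambda(a\cdot g)=\lambda(g)+a(\epsilon).$$

By Step 1, $\mathrm{Hom}(H_{2n+4}X,\mathbb A)\cong\mathbb A\times\mathbb A^{r-1}$, where the first coordinate is evaluation at $\epsilon$. The function $\lambda$ descends to $F_n/\mathbb A^{r-1}$. Its zero set is a natural section of the torsor $F_n/\mathbb A^{r-1}\to F_{n-1}$. ∎

## 5. Trivial factors in the Thom tower

Now take $Z=Y$, so that $N_n\to MU$ is $(2n+1)$-connected. Here we find a trivial factor by combining cells of two consecutive even dimensions. For $n\geq2$, use (1) to write the boundary map as
$$\alpha_n:H_{2n+4}(Y)\to\pi_{2n-1}N_{n-1}.$$

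**Lemma 5.1.** *The kernel of $\alpha_n$ contains an element $de$, where $e$ is indivisible and $d$ divides $(n+1)^2$.*

*Proof.* Consider the bordism class $[\mathbb{CP}^n]\in\pi_{2n}MU=\pi_{2n}N_n$. Its image in $\pi_{2n}(N_n/N_{n-1})$ lies in the kernel of the boundary map. Under (1) this image is $\sigma\xi$, where $\xi\in H_{2n}(BU)$ is the class carried by the stable normal bundle of $\mathbb{CP}^n$. Since $\langle\mathrm{ch}_n,\xi\rangle=\pm(n+1)/n!$, formula (2) gives $\langle c_{n+2},\sigma\xi\rangle=\pm(n+1)^2$. ∎

**Lemma 5.2.** *For $n\ge2$, the map $\pi_{2n+1}N_{n-1}\to\pi_{2n+1}N_n$ is surjective. Its kernel consists of the $\pi_2N_{n-1}$-linear combinations of values of $\alpha_n$.*

*Proof.* Let $\Phi$ be the threefold loop space of the homotopy fibre of $Y_{n-1}\to Y_n$. There is a principal fibration $K_{n-1}\to K_n\to\Phi$. The adjoint characteristic maps induce a map $W=\bigvee_iS^{2n}\to\Phi$. Up to sign, the composite
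$$\pi_jW\to\pi_j\Phi=\pi_{j+4}(Y_n,Y_{n-1})\to\pi_{j+4}(Y_n/Y_{n-1})=\pi_{j+4}\Sigma^4W$$
is the fourfold suspension. By Freudenthal's theorem it is an isomorphism for $j\le4n-2$.

The pair $(Y_n,Y_{n-1})$ is $(2n+3)$-connected and $Y_{n-1}$ is $3$-connected. By homotopy excision, the second arrow is an isomorphism for $j\le2n+2$. Since $n\geq2$, it follows that $W\to\Phi$ is $(2n+2)$-connected.

Hence $K_n\times_\Phi W\to K_n$ is $(2n+2)$-connected. Its source is obtained from $K_{n-1}$ by attaching one free cell $K_{n-1}\times D^{2n}$ for each $e_i$, along the corresponding attaching map. Passing to Thom spectra gives a $(2n+2)$-connected map
$$\mathrm{cofib}\Big(\bigoplus_i\Sigma^{2n-1}N_{n-1}\xrightarrow{(\alpha_n(e_i))}N_{n-1}\Big)\to N_n.$$
We obtain an exact sequence
$$\bigoplus_i\pi_2N_{n-1}\to\pi_{2n+1}N_{n-1}\to\pi_{2n+1}N_n\to\bigoplus_i\pi_1N_{n-1}.$$
Finally, $\pi_1N_{n-1}=\pi_1MU=0$. ∎

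**Proposition 5.3.** *For every $n\ge2$, the map $G_{n+1}\to G_{n-1}$ has a trivial factor.*

*Proof.* By Lemma 5.1, we can choose bases $e_1,\dots,e_r$ of $H_{2n+4}Y$ and $e'_1,\dots,e'_s$ of $H_{2n+6}Y$ such that
$$d\,\alpha_n(e_1)=0,\qquad d'\alpha_{n+1}(e_1')=0,\qquad d\mid(n+1)^2,\qquad d'\mid(n+2)^2.$$
In particular, $d$ and $d'$ are coprime.

By Lemma 5.2, each $\alpha_{n+1}(e'_j)$ lifts to $\pi_{2n+1}N_{n-1}$. Map the classes $\alpha_n(e_i)$ and these lifts to $B_{n-1}$. Multiply them by powers of $u$ to obtain classes $\gamma_i$ and $\gamma'_j$ in $\pi_{-1}B_{n-1}$. By the invariance properties in §3,
$$B_{n+1}\simeq B_{n-1}/\!/(\gamma_1,\dots,\gamma_r,\gamma'_1,\dots,\gamma'_s)$$
as rings under $B_{n-1}$.

We have $d\gamma_1=0$. By Lemma 5.2, we also have $d'\gamma_1'=\sum_it_i\gamma_i$ for some $t_i\in\pi_0B_{n-1}$. Adding $d'$ times the second relation to the first gives
$$(d-d't_1)\gamma_1+d'^2\gamma'_1-\sum_{i\ge2}d't_i\gamma_i=0.\tag{4}$$
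The first two coefficients generate the unit ideal of the commutative ring $\pi_0B_{n-1}$. Indeed, the ideal they generate contains both $d'^2$ and
$$d^2=(d-d't_1)(d+d't_1)+t_1^2d'^2.$$

Complete these two coefficients to an invertible $2\times2$ matrix, and use the identity on the remaining coordinates. This gives an invertible block triangular matrix whose first row is the row of coefficients in (4). Applying it to the attaching classes, we find
$$B_{n+1}\simeq B_{n-1}/\!/(0,\delta_2,\dots,\delta_{r+s})$$
for some $\delta_i\in\pi_{-1}B_{n-1}$. Attach these cells one at a time and apply Lemma 3.1. The first torsor has a natural section, given by the constant nullhomotopy of $0$. ∎

**Proof of Theorem A.** There are infinitely many primes congruent to $3$ modulo $4$. So Propositions 4.1 and 5.3 give hypothesis (b) of Lemma 2.1, and Lemma 3.1 gives the other hypotheses. Hence $(\mathrm{Sn},\beta)\cong(MUP,u)$ in $\mathcal E$. ∎

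## 6. Dyer–Lashof operations

From now on, homology has $\mathbb F_p$ coefficients. Let $x\in H^2(\mathbb{CP}^\infty)$ and $z\in H^2(BC_p)$ be the first Chern classes of the standard line bundles, and put $\tau=-z^{p-1}$.

Let $R$ be an $\mathbb E_\infty$-$\mathbb F_p$-algebra with even homotopy groups. The extended $p$th power and the Thom isomorphism give the total power operation
$$P:R^{2m}(Z)\to R^{2pm}(Z\times BC_p)$$
for spaces $Z$ [BMMS, Ch. VIII]. It is multiplicative, and it is additive because the transfer vanishes mod $p$. We put
$$w:=P(x)=\prod_{i\in\mathbb F_p}(x+iz)=x^p+\tau x.$$

For $a\in\pi_{2k}R$, the class $P(a)$ is restricted from $B\Sigma_p$. It therefore has the form
$$P(a)=\sum_{j\ge0}Q_j(a)\tau^j,\qquad Q_j(a)\in\pi_{2pk+2j(p-1)}R,\qquad Q_0(a)=a^p.$$
Up to a unit, $Q_j(a)$ is the Dyer–Lashof operation $Q^{k+j}a$, or $Q^{2k+2j}a$ when $p=2$. It is parametrized by a class in $H_{2j(p-1)}(B\Sigma_p)$. By (I5), this class comes from $\mathrm{Conf}_p(\mathbb R^n)/\Sigma_p$ when $2j<n$. Consequently:

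> **(∗)** An $\mathbb E_n$-$\mathbb F_p$-algebra map between such rings commutes with $Q_j$ whenever $2j<n$.

Write
$$H_*(\mathbb Z\times BU)=\mathbb F_p[b_0^{\pm1},b_1,b_2,\dots],\qquad H_*BU=\mathbb F_p[r_1,r_2,\dots].$$
Here $b_k$ is the image of the class dual to $x^k$ under $BU(1)\to\{1\}\times BU$, and $r_k=b_k/b_0$. Thus $r_1=\beta$ and $H_*\mathrm{Sn}=H_*(BU)[\beta^{-1}]$.

Put $b(x)=\sum b_kx^k$, and define $s_m\in H_{2m}BU$ by
$$b'(x)/b(x)=\sum_{m\ge1}s_mx^{m-1}.$$
Then $s_1=\beta$, and $s_m-mr_m$ is a polynomial in $r_1,\dots,r_{m-1}$. Let $I$ be the augmentation ideal of $H_*(\mathbb Z\times BU)$. The elements $\bar b_0=b_0-1$ and $\bar b_k=b_k$ for $k\ge1$ form a basis of $I/I^2$.

The following formulas go back to Kochman [Ko] and Priddy [Pr]. We derive them in our normalization.

**Lemma 6.1.** *We have*
$$Q_j\bar b_k\equiv(-1)^{j-1}\binom{k+j-1}{k}\bar b_{pk+j(p-1)}\pmod{I^2}\qquad(j\ge1,\ k\ge0),\tag{5}$$
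$$Q_js_k=(-1)^j\binom{k+j-1}{j}s_{pk+j(p-1)}\qquad(j\ge0,\ k\ge1).\tag{6}$$

*Proof.* Take $R=\mathbb F_p\otimes\mathbb S[\mathbb Z\times BU]$. A vector bundle $V$ on $Z$ defines a class $[V]\in R^0(Z)$, and direct sums go to products. The class $P[V]$ is that of $V^{\oplus p}$ with its permutation action, which is $V$ tensored with the regular representation of $C_p$. The standard line bundle has class $b(x)$. Hence
$$\sum_kP(b_k)w^k=\prod_{i\in\mathbb F_p}b(x+iz).\tag{7}$$

Put $\Pi_m=\sum_i(x+iz)^m$, so that $\Pi_0=0$. Take the logarithmic derivative in $t$ of the identity $\prod_i(1-(x+iz)t)=1+\tau t^{p-1}-wt^p$. This gives
$$\sum_m\Pi_mt^m=\frac{\tau t^{p-1}}{1+\tau t^{p-1}-wt^p}=\sum_{j\ge1,\,k\ge0}(-1)^{j-1}\binom{k+j-1}{k}\tau^jw^kt^{pk+j(p-1)}.$$
Modulo $I^2$, equation (7) reads $\sum_kP(\bar b_k)w^k\equiv\sum_m\bar b_m\Pi_m$. This gives (5).

Since $dw/dx=\tau$, the logarithmic derivative of (7) in $x$ is
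$$\tau\sum_kP(s_k)w^{k-1}=\sum_ms_m\Pi_{m-1}.$$
This gives (6). ∎

In particular, $s_{pk}=s_k^p$ and $Q_j\beta=(-1)^js_{p+j(p-1)}$.

We also use the $\mathbb E_\infty$-ring $\Lambda=MUP\otimes_{MU}\mathbb F_p$, the mod $p$ version of the ring $H\mathbb ZP$ of [HY]. Its homotopy is $\Lambda_*=\mathbb F_p[\omega^{\pm1}]$, where $\omega$ is the image of $u$. Virtual dimension makes $\Lambda$ a graded $\mathbb E_\infty$-ring whose weight $m$ part is $\Sigma^{2m}\mathbb F_p$. For $j>0$, the class $Q_j(\omega^m)$ has weight $pm$ and degree greater than $2pm$. Thus
$$Q_j=0\text{ on }\Lambda_*\quad\text{for all }j>0.\tag{8}$$
The $\mathbb E_\infty$-orientation $MUP\to\Lambda$ gives a Thom isomorphism of $\mathbb E_\infty$-$\Lambda$-algebras
$$\Lambda\otimes MUP\simeq\Lambda\otimes\mathbb S[\mathbb Z\times BU],\qquad u\mapsto\omega b_0.\tag{9}$$

## 7. Proof of Theorem B

Call a graded ring homomorphism a *$Q$-map* if it commutes with $Q_1$ and $Q_2$. Let $H$ be the homotopy ring of an even $\mathbb E_\infty$-$\Lambda$-algebra. Let $\phi:H\to\Lambda_*$ be a $\Lambda_*$-linear $Q$-map with kernel $I_\phi$.

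The operations $Q_1,Q_2$ preserve $I_\phi$. They also preserve $I_\phi^2$, because $P$ is a ring homomorphism. So the $\mathbb F_p$-vector space
$$V(H,\phi)=(I_\phi/I_\phi^2)_0$$
carries linear operators $q_j=\omega^{-j(p-1)}Q_j$ for $j=1,2$. We distinguish the two rings by comparing $\ker q_2$ with $\operatorname{im}q_1$.

First take $H=\Lambda_*\otimes H_*(\mathbb Z\times BU)$ with its standard augmentation $\varepsilon$. Then $V(H,\varepsilon)$ has basis $v_k=\omega^{-k}\bar b_k$ for $k\ge0$. By (5) and (8),
$$q_1v_k=v_{pk+p-1},\qquad q_2v_k=-(k+1)v_{pk+2p-2}.$$
Both $\ker q_2$ and $\operatorname{im}q_1$ are spanned by the $v_k$ with $k\equiv-1\pmod p$. They are therefore equal.

Next take $H'=\Lambda_*\otimes H_*BU$. Then $V(H',\varepsilon)$ is the subspace spanned by the $v_k$ with $k\ge1$. Here $v_{p-1}$ lies in $\ker q_2$ but not in $\operatorname{im}q_1$.

The same failure occurs for every $\Lambda_*$-linear $Q$-map $\phi:H'\to\Lambda_*$. Indeed, the coproduct $\Delta$ of the $\Lambda_*$-Hopf algebra $H'$ is a $Q$-map, because the diagonal of $BU$ is an infinite loop map. The translation $t_\phi=(1\otimes\phi)\Delta$ is thus a $Q$-map. It is bijective, as translation by a point of a group scheme always is, and it satisfies $\varepsilon t_\phi=\phi$. So it induces an isomorphism $V(H',\phi)\cong V(H',\varepsilon)$ commuting with $q_1$ and $q_2$.

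Suppose there were an $\mathbb E_5$-equivalence as in Theorem B. By (∗) and (9), it would give a $\Lambda_*$-linear $Q$-isomorphism $H'[\beta^{-1}]\cong H$. Let $\phi$ be the augmentation of $H'[\beta^{-1}]$ corresponding to $\varepsilon$. Since $\phi(\beta)$ is a unit, inverting $\beta$ does not change $I_\phi/I_\phi^2$. We would obtain
$$V(H',\varepsilon)\cong V(H',\phi)\cong V(H'[\beta^{-1}],\phi)\cong V(H,\varepsilon),$$
compatibly with $q_1$ and $q_2$. But $\ker q_2=\operatorname{im}q_1$ holds on the right and fails on the left. ∎

## 8. Proof of Theorem C

**Part (1).** By (6), $Q_p\beta=(-1)^ps_{p^2}=-\beta^{p^2}$, which is a unit in $H_*\mathrm{Sn}$. By (∗) and (8), there is no $\mathbb E_{2p+1}$-$\mathbb F_p$-algebra map $\mathbb F_p\otimes\mathrm{Sn}\to\Lambda$. Hence there is no $\mathbb E_{2p+1}$-map $\mathrm{Sn}\to MUP_{(p)}$.

For existence, put $W=\Omega^\infty\Sigma^{2p+2}\ell$. The class $u$ gives a map $S^{2p+2}\to B^{2p}SL_1(MUP_{(p)})$. The target is simply connected, and its homotopy groups are $p$-local and concentrated in even degrees. The obstructions to extending this map along the bottom class $S^{2p+2}\to W$ lie in odd-degree relative cohomology groups. These vanish by (I2).

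Loop an extension $2p$ times, and precompose with the infinite loop map $BU\to\Omega^\infty\Sigma^2\ell$ from the Adams splitting. The adjoint is an $\mathbb E_{2p}$-map $\mathbb S[BU]\to MUP_{(p)}$ sending $\beta$ to $u$. It extends over $\mathrm{Sn}$ by (I4).

For the remaining parts, take $p=2$ and put $y_0=s_3/\beta^2\in H_2\mathrm{Sn}$. By (6),
$$P(\beta)\equiv\beta^2(1+y_0\tau+\beta^2\tau^2)\pmod{\tau^3},\qquad P(s_3)\equiv s_3^2+s_7\tau+s_5^2\tau^4\pmod{\tau^5}.\tag{10}$$
Dividing the second series by the square of the first gives
$$Q_1y_0=s_7/\beta^4,\qquad Q_2y_0=y_0^4,\qquad Q_4y_0=s_5^2/\beta^4+y_0^6+s_3^2.\tag{11}$$
Note that $s_7$ involves the polynomial generator $r_7$, while $s_m$ for $m<7$ does not.

**Part (2).** An $\mathbb E_6$-map exists by [QZ]. For the obstruction, set $x=0$ in (7). This gives $r_j=Q_j(b_0)/b_0^2$. We also have
$$Q_1r_1=s_3=r_3+r_1r_2+r_1^3.$$
By (8) and (9), the classes $\theta_j=Q_j(u)/u^2$ in $H_*MUP$ therefore satisfy
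$$Q_1\theta_1=\theta_3+\theta_1\theta_2+\theta_1^3.$$

An $\mathbb E_7$-map $MUP\to\mathrm{Sn}$ would send $u$ to $\beta$, the only unit in $H_2\mathrm{Sn}$. By (∗), it would send $\theta_j$ to $s_{j+2}/\beta^2$ for $j\le3$. The left side of the relation would map to $Q_1y_0=s_7/\beta^4$, which involves $r_7$. The image of the right side does not involve $r_7$. This is a contradiction.

**Part (3).** Let $m$ be the nonzero class in $H_2MU$. The $\mathbb E_\infty$ Thom isomorphism $\mathbb F_2\otimes MU\simeq\mathbb F_2\otimes\mathbb S[BU]$ carries $m$ to $s_1$. By (6) and (∗), the image $y\in H_2\mathrm{Sn}$ of $m$ under an $\mathbb E_9$-map would satisfy
$$Q_2y=y^4,\qquad Q_4y=(Q_1y)^2.\tag{12}$$
The $2$-cell of $MU$ is attached by $\eta$, so the dual Steenrod square gives $Sq^2_*y=1$. Thus $y$ is neither $0$ nor the spherical class $\beta$. We show that (12) has no other solutions.

Both equations are additive in $y$, and both hold for $\beta$. Suppose that $y\notin H_2BU=\{0,\beta\}$ satisfies the first equation. Write $y=f/\beta^k$ with $k\ge1$, $f\in H_*BU$ and $\beta\nmid f$.

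Expand $P(y)=P(f)P(\beta)^{-k}$ using (10). This shows that $\beta^{2k+4}Q_2y$ lies in $H_*BU$, and that
$$f^4\beta^{4-2k}=\beta^{2k+4}Q_2y\equiv\binom{k+1}{2}f^2s_3^2\pmod\beta.$$
The ring $H_*(BU)/(\beta)$ is a domain in which $f$ and $s_3$ are nonzero. There are three cases.

* If $k\ge3$, the left side is not a polynomial. This is impossible.
* If $k=1$, the left side vanishes modulo $\beta$ and the right side does not. This is also impossible.
* If $k=2$, then $f^4\equiv f^2s_3^2$, so $f\equiv s_3\pmod\beta$.

In the last case, $y-y_0$ has a pole of order at most $1$ along $\beta$. It satisfies the first equation of (12), by (11). Since a pole of order $1$ has been excluded, $y$ is $y_0$ or $y_0+\beta$.

The second equation of (12) would then give $Q_4y_0=(Q_1y_0)^2$. By (11), the right side involves $r_7$ and the left side does not. This contradiction completes the proof. ∎

**Remark.** Snaith's original equivalence cannot be used in Theorem A. Its composite with $MUP\to\Lambda$ is the usual total Chern class [HY, §2], so it sends $s_m$ to $\pm\omega^m$. It therefore sends $Q_1\beta=-s_{2p-1}$ to a nonzero class. By (∗) and (8), it does not lift to an $\mathbb E_3$-map at any prime.
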